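\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}
\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathbb F}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\ap}{\mathfrak a^{+}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\diag}{\operatorname{diag}}

\begin{document}

\title[Large deviations for arbitrary random matrix products]{Large deviations for arbitrary\\ random matrix products}
\author{Claude}
\date{Autonomous unpublished manuscript}

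\begin{abstract}
With no algebraic assumption, we prove a large deviation principle for the norm of a product of iid invertible matrices, and for every continuous Schur-convex function of its logarithmic singular values. We determine exactly which linear functions of the latter always satisfy such a principle. We also disprove Sert's conjecture on large deviations of eigenvalues, in $\SL(d,\R)$ for every $d\geq 3$.
\end{abstract}

\maketitle

\section{Introduction}

Let $\F$ be a local field, for instance $\R$, and let $X_1,X_2,\ldots$ be independent random matrices with common law $\mu$ on $\GL(d,\F)$. We study the large deviations of $Y_n=X_n\cdots X_1$. Give $\F^d$ and its exterior powers their standard norms (Euclidean, Hermitian or sup-norm, according to $\F$). Put
\[
\ap=\{x\in\R^d \mid x_1\geq\dots\geq x_d\},\qquad \omega_i(x)=x_1+\dots+x_i .
\]
The \emph{Cartan projection} $\kappa(g)\in\ap$ is defined by $\omega_i(\kappa(g))=\log\|\wedge^ig\|$ for $1\leq i\leq d$. It lists the logarithms of the singular values of $g$. The \emph{Jordan projection} $\lambda(g)\in\ap$ lists the logarithms of the moduli of the eigenvalues. We write $|g|=\log\max(\|g\|,\|g^{-1}\|)$. The measure $\mu$ has a \emph{finite exponential moment} if $\int e^{s|g|}d\mu<\infty$ for some $s>0$, and a \emph{strong exponential moment} if this holds for all $s>0$. In either case $\frac1n\kappa(Y_n)$ converges almost surely to the Lyapunov vector $\vec\lambda_\mu$, by the theorem of Furstenberg and Kesten \cite{FK}.

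\begin{definition}
Random vectors $Z_n$ satisfy a \emph{large deviation principle} (LDP) with lower semicontinuous rate function $I\geq0$ if, for all open sets $O$ and closed sets $F$,
\[
\liminf_n\tfrac1n\log\PP(Z_n\in O)\geq-\inf_OI,\qquad \limsup_n\tfrac1n\log\PP(Z_n\in F)\leq-\inf_FI .
\]
The LDP is \emph{weak} if the second bound is required only for compact $F$. The function $I$ is \emph{proper} if its sublevel sets are compact.
\end{definition}

Exponential decay of the probability of a deviation goes back to Le Page \cite{LP}. The analogue of Cram\'er's theorem is due to Sert.

\begin{theorem}[Sert \cite{S}]\label{sert}
Suppose that $\mu$ has a finite exponential moment and that its support generates a Zariski dense semigroup in a connected reductive group $G$. Then the Cartan projection in $G$ of $Y_n$, divided by $n$, satisfies an LDP with a proper convex rate function.
\end{theorem}

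Sharper asymptotics are known for strongly irreducible proximal measures \cite{XGL}. Without irreducibility, Barrientos and Malicet \cite{BM} obtain an LDP near the mean for the growth of a vector when the top exponent is simple. A preprint of Corso \cite{C} treats norms of products of possibly non-invertible matrices for countably supported measures. For such measures it may overlap with the norm case of Corollary \ref{cor} below.

Our first result removes every algebraic hypothesis. For $x,x'\in\ap$, write $x\preceq x'$ if $\omega_i(x)\leq\omega_i(x')$ for all $i$, with equality for $i=d$. A function $f:\ap\to\R$ is \emph{Schur-convex} if $x\preceq x'$ implies $f(x)\leq f(x')$.

\begin{theorem}\label{A}
Let $\mu$ be any probability measure on $\GL(d,\F)$ with a strong exponential moment. Let $f:\ap\to\R$ be continuous and Schur-convex, and put $\Phi=(f,\omega_d)$. Then $\Phi(\frac1n\kappa(Y_n))$ satisfies an LDP in $\R^2$ with a proper rate function, whose only zero is $\Phi(\vec\lambda_\mu)$.
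\end{theorem}

The functions $\omega_i$ and the Euclidean norm $\|\cdot\|_2$ are Schur-convex, and for $d=2$ the pair $(\omega_1,\omega_2)$ determines $x$. We therefore have

\begin{corollary}\label{cor}
For every such $\mu$, each of $\frac1n\log\|Y_n\|$, $\frac1n\log\|\wedge^iY_n\|$ and $\frac1n\|\kappa(Y_n)\|_2$ satisfies an LDP with a proper rate function. If $d=2$, so does $\frac1n\kappa(Y_n)$.
\end{corollary}

\begin{remark}
1. For $\F=\R$, the quantity $\|\kappa(Y_n)\|_2$ is the distance travelled in the symmetric space.\\[3pt]
2. Theorem \ref{A} asks for more moments than Theorem \ref{sert} and does not assert convexity. Both differences are unavoidable: no single exponential moment suffices (Example \ref{exmoment}), and the rate function can be non-convex (Example \ref{exconvex}).
\end{remark}

One would like to have the whole vector $\frac1n\kappa(Y_n)$ in Theorem \ref{A}. The deterministic counterpart is the Hausdorff convergence of $\frac1n\kappa(S^n)$ for an arbitrary finite set $S$. This is conjectured at the end of \cite[Section 5]{S}. Breuillard and Sert \cite{BS} prove it under complete reducibility or domination, and leave the general case open. Our second result shows that both statements fail in every dimension $d\geq3$, and that Theorem \ref{A} covers every linear form that it possibly could.

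\begin{theorem}\label{B}
Let $\chi(x)=c_1x_1+\dots+c_dx_d$. The following are equivalent.\\[3pt]
1. The sequence $c_1,\dots,c_d$ is non-increasing or non-decreasing.\\[3pt]
2. $\frac1n\chi(\kappa(Y_n))$ satisfies an LDP for every finitely supported $\mu$ on $\SL(d,\R)$.\\[3pt]
If they fail, there is a set $S$ of four upper triangular matrices in $\SL(d,\R)$ such that $\frac1n\chi(\kappa(S^n))$ does not converge in the Hausdorff topology, and $\frac1n\chi(\kappa(Y_n))$ satisfies no LDP for any $\mu$ with support $S$.
\end{theorem}

Thus the largest and the smallest singular values always obey an LDP, and none of the others does in general.

Finally we turn to eigenvalues. Sert \cite[Conjecture 6.2]{S} conjectured that, if the support of $\mu$ generates a discrete Zariski dense semigroup in a connected real reductive group, then $\frac1n\lambda(Y_n)$ satisfies an LDP with the rate function of Theorem \ref{sert}. Boulanger, Mathieu, Sert and Sisto \cite{BMSS} proved this for finitely supported measures on simple groups of rank one, such as $\SL(2,\R)$. In higher rank the conjecture is false, even if a different rate function is allowed.

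\begin{theorem}\label{C}
For every $d\geq3$ there is a finitely supported probability measure $\mu$ on $\SL(d,\R)$, charging the identity, whose support generates a discrete Zariski dense semigroup and for which $\frac1n\lambda(Y_n)$ satisfies no LDP. The same failure occurs for $\frac1n\log\rho(\operatorname{Ad}Y_n)$, where $\rho$ is the spectral radius.
\end{theorem}

The examples behind Theorem \ref{B} use a Baire generic parameter, so we ask:

\begin{question}
Does $\frac1n\kappa(Y_n)$ satisfy an LDP for every finitely supported measure on $\GL(d,\mathbb Q)$?
\end{question}

\subsection*{Overview of the argument}
As in \cite{S}, we start from a deviation observed at one time $n$ and reproduce it at all larger times, by concatenating independent blocks with short words inserted between them. In a reducible group the point $x$ itself may not be reproducible, since it can result from an accidental cancellation in the unipotent radical. We reproduce two other points at no greater cost. Repeating the whole trajectory gives a point $x^-\preceq x$. Cutting it into many pieces and repeating each piece in turn gives a point $x^+\succeq x$. Mixing the two procedures joins $x^-$ to $x^+$ by a path, along which $f$ takes the value $f(x)$. Trajectories that visit several irreducible pieces in succession also occur in the large deviations of reducible Markov chains \cite{DS}.

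For Theorem \ref{B} we arrange such a cancellation at a sparse set of times. For Theorem \ref{C} we use that eigenvalues depend only on the cyclic word. We build matrices for which cancellation amounts to matching labels across a junction. On a circle two matchings can impose the same condition, whose cost is then paid only once, and we make this possible at some times but not at others.

\subsection*{Organization of the article}
Section \ref{s2} contains the estimates on products with insertions. Theorems \ref{A}, \ref{B} and \ref{C} are proved in Sections \ref{s3}, \ref{s4} and \ref{s5}. The last two sections can be read independently of the technical material before them.

\section{Preliminaries on products with insertions}\label{s2}

In this section and the next, $\R^m$ carries the sup-norm. Constants in $O(\cdot)$ depend only on $d$, and those in $O_K(\cdot)$ may also depend on $K$ and $\mu$. We use freely that $|gh|\leq|g|+|h|$, that $\|\kappa(g)\|=|g|$, and that $\kappa(hgh')=\kappa(g)+O(|h|+|h'|)$.

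\subsection{Products in a finite dimensional algebra}
Let $A$ be a finite dimensional unital $\F$-algebra with a submultiplicative norm. Let $R$ be its radical, with $R^D=0$. Write $A/R=\prod_{\sigma\in\Sigma}B_\sigma$ with $B_\sigma$ simple, let $\pi_\sigma:A\to B_\sigma$ be the projection, and give $B_\sigma$ the quotient norm. Lift the unit of each $B_\sigma$ to an idempotent $e_\sigma\in A$. For invertible $g\in A$ put
\[
y(g)=(\log\|\pi_\sigma(g)\|)_{\sigma\in\Sigma}\in\R^\Sigma .
\]
Each coordinate of $y$ is subadditive, and $\|y(g)\|\leq b$ whenever $\|g^{\pm1}\|\leq e^b$.

Call $(\sigma_1,\dots,\sigma_K)$ \emph{admissible} if $e_{\sigma_1}Ae_{\sigma_2}A\cdots Ae_{\sigma_K}\neq0$. Constant sequences are admissible, and repeating an entry preserves admissibility. For $y_1,\dots,y_K\in\R^\Sigma$ set
\[
\Psi(y_1,\dots,y_K)=\max_{(\sigma_j)\text{ admissible}}\ \sum_{j=1}^K y_{j,\sigma_j}.
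\]
This function is positively homogeneous, and $1$-Lipschitz in each $y_j$.

\begin{lemma}\label{algebra}
For every $K$ there is $C$ with the following property. Let $g_1,\dots,g_K\in A$ be invertible with $\|g_j^{\pm1}\|\leq e^b$, and put $\psi=\Psi(y(g_1),\dots,y(g_K))$. Then\\[3pt]
1. $\log\|g_1\cdots g_K\|\leq\psi+2Db+C$;\\[3pt]
2. the multilinear map $(a_0,\dots,a_K)\mapsto a_0g_1a_1\cdots g_Ka_K$ on $A^{K+1}$ has norm at least $e^{\psi-C}$.
\end{lemma}

\begin{proof}
1. Choose linear sections $s_\sigma:B_\sigma\to e_\sigma Ae_\sigma$ of $\pi_\sigma$. Then $g_j=\sum_\sigma s_\sigma(\pi_\sigma g_j)+r_j$ with $r_j\in R$. Up to a constant factor, $\|r_j\|$ is at most $e^b$, and $e^b\leq e^{2b}\|\pi_\sigma g_j\|$ for every $\sigma$. Expand the product $g_1\cdots g_K$. A non-zero term has fewer than $D$ factors $r_j$, and the indices $\sigma$ of its other factors form an admissible sequence. Complete this sequence to one of length $K$ by repeating entries at the positions of the $r_j$. The term then has norm at most a constant times $e^{\psi+2Db}$. The number of terms depends only on $K$ and $A$.

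2. Fix an admissible sequence and write $e_j=e_{\sigma_j}$. Among the non-zero products $a_0e_1a_1\cdots e_Ka_K$ with $a_j\in R^{t_j}$, where $R^0=A$, choose one with $\sum t_j$ maximal. Consider the multilinear map
\[
T(h_1,\dots,h_K)=a_0(e_1h_1e_1)a_1\cdots(e_Kh_Ke_K)a_K .
\]
If $\pi_{\sigma_j}(h_j)=0$ for some $j$, then $h_je_j\in R$. Absorbing each $h_le_l$ into $a_l$ gives a product of the previous kind with a larger $\sum t_l$, so $T(h_1,\dots,h_K)=0$. Hence $T$ induces a non-zero multilinear map $\overline T$ on $\prod_jB_{\sigma_j}$.

If $\beta\in B_\sigma$ is non-zero, the elements $\pi_\sigma(h)\beta\pi_\sigma(h')$ span $B_\sigma$, by simplicity. The continuous function
\[
(\beta_1,\dots,\beta_K)\mapsto\sup_{\|h_j\|,\|h_j'\|\leq1}\big\|\overline T\big((\pi_{\sigma_j}(h_j)\,\beta_j\,\pi_{\sigma_j}(h'_j))_j\big)\big\|
\]
is therefore positive when all the $\beta_j$ are non-zero. By homogeneity and compactness it is at least $c\prod_j\|\beta_j\|$ for some $c>0$. Take $\beta_j=\pi_{\sigma_j}(g_j)$. Since $T((h_jg_jh_j')_j)$ has the form $a_0'g_1a_1'\cdots g_Ka_K'$ with bounded $a_j'$, the claim follows on maximizing over the admissible sequences.
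\end{proof}

\subsection{Inserting short words}
Let $\Gamma$ be the semigroup generated by the identity and the support of $\mu$, and let $H$ be its Zariski closure in $\GL(d,\F)$. Then $H$ is a group. Its Zariski identity component $H^0$ is irreducible, normal, open and of finite index. So $\Gamma$ meets every coset of $H^0$, and $\Gamma\cap H^0$ is Zariski dense in $H^0$. Put
\[
\nu^{(\ell)}=\frac1{\ell+1}\sum_{l=0}^\ell\mu^{*l}.
\]
The next lemma is a form of a well-known compactness argument; compare \cite{AMS,Q,BoM} and \cite[Proposition 3.1]{MS}.

\begin{lemma}\label{insertion}
Let $q\geq1$, let $\tau_1,\dots,\tau_m$ be rational representations of $H^0$, and let $W_i$ be the linear span of $\tau_i(H^0)$. There are a compact set $L\subset H^0$, an integer $\ell$ and $c>0$ such that, for any $q$-linear maps $T_i:W_i^q\to W_i$, the set
\[
\{(h_1,\dots,h_q)\in L^q\mid \|T_i(\tau_i(h_1),\dots,\tau_i(h_q))\|\geq c\|T_i\|\text{ for all }i\}
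\]
has $(\nu^{(\ell)})^{\otimes q}$-measure at least $c$.
\end{lemma}

\begin{proof}
By homogeneity we may let $(T_i)$ range over a compact set of tuples of non-zero maps. For a given tuple, each condition $T_i(\tau_i(h_1),\dots,\tau_i(h_q))\neq0$ defines a non-empty Zariski open subset of the irreducible set $(H^0)^q$. These conditions thus hold simultaneously at some point of $(\Gamma\cap H^0)^q$. By continuity, they hold with a uniform lower bound on a compact neighbourhood of this point, and for all nearby tuples. The neighbourhood has positive mass for $(\nu^{(\ell)})^{\otimes q}$ when $\ell$ is large. A finite covering of the set of tuples finishes the proof.
\end{proof}

Let $A_i$ be the algebra spanned by $\wedge^iH^0$, with the operator norm, and let $\Sigma_i$ and $\Psi_i$ be the objects attached to it. We may take $D=2^d$. For $g\in H^0$ we now write $y(g)$ for the vector, indexed by the disjoint union of the $\Sigma_i$, that collects the $y(\wedge^ig)$. The function $\Psi_i$ reads only the coordinates in $\Sigma_i$. We have $\|y(g)\|\leq d|g|$. Multiplying $g$ on either side by an element of a fixed compact subset of $H^0$ changes $y(g)$ by a bounded amount.

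\begin{proposition}\label{junction}
For every $K$ there are a compact set $L\subset H$, a measure $\nu=\nu^{(\ell)}$ and $C\geq1$ such that, with $L^0=L\cap H^0$, the following hold.\\[3pt]
1. Every coset of $H^0$ meets $L$ in a set of $\nu$-measure at least $1/C$.\\[3pt]
2. For $g,g'\in H^0$, we have $\nu\{h\in L^0\mid\|y(ghg')-y(g)-y(g')\|\leq C\}\geq1/C$.\\[3pt]
3. Let $g_1,\dots,g_K\in H^0$ satisfy $|g_j|\leq b$, and put $\psi_i=\Psi_i(y(g_1),\dots,y(g_K))$. Then $\omega_i(\kappa(g_1\cdots g_K))\leq\psi_i+O(b)+C$ for all $i$. Moreover, the set of $(h_0,\dots,h_K)\in(L^0)^{K+1}$ such that
\[
|\omega_i(\kappa(h_0g_1h_1\cdots g_Kh_K))-\psi_i|\leq O(b)+C\quad\text{for all }i
\]
has $\nu^{\otimes(K+1)}$-measure at least $1/C$.
\end{proposition}

\begin{proof}
Each assertion survives enlarging $L$ and $\ell$, at the price of enlarging $C$. The first holds because $\Gamma$ meets every coset.

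For the second, note that $\beta B_\sigma\beta'\neq0$ for non-zero $\beta,\beta'$ in the simple algebra $B_\sigma$. By compactness, the map $a\mapsto\beta a\beta'$ has norm at least a constant times $\|\beta\|\|\beta'\|$. Lemma \ref{insertion}, with $q=1$ and the representations $\pi_\sigma\circ\wedge^i$, gives the lower bound for $y(ghg')$. The upper bound is subadditivity.

In the third assertion, the upper bounds follow from Lemma \ref{algebra}.1, after absorbing each $h_j$ into a neighbouring $g_j$. The lower bound follows from Lemma \ref{algebra}.2 and Lemma \ref{insertion} with $q=K+1$.
\end{proof}

\section{Existence of the LDP}\label{s3}

Assume that $\mu$ has a strong exponential moment. Markov's inequality gives
\begin{equation}\label{tail}
\PP(|Y_m|>r)\leq e^{-sr}\big(\EE e^{s|X_1|}\big)^m\qquad(s,r>0).
\end{equation}
In particular $\frac1n\kappa(Y_n)$ is exponentially tight. For $x\in\ap$ define, with $O$ running over the neighbourhoods of $x$,
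\[
I_{ls}(x)=\sup_O\Big(-\limsup_n\tfrac1n\log\PP(\tfrac1n\kappa(Y_n)\in O)\Big),
\]
and define $I_{li}(x)\geq I_{ls}(x)$ in the same way with $\liminf$. The large deviation lower bound always holds with $I_{li}$. The upper bound holds with $I_{ls}$ for compact sets, by a finite covering, and hence for closed sets, by exponential tightness. Exponential tightness also makes $I_{ls}$ proper. See \cite[Sections 1.2 and 4.1]{DZ}.

\subsection{A path of reproducible deviations}

\begin{proposition}\label{path}
Let $x\in\ap$ with $\alpha=I_{ls}(x)<\infty$, and let $0<\delta<1$. There is a continuous path $x_\delta:[0,1]\to\R^d$ such that, for all $i$ and $t$,
\begin{equation}\label{ends}
\begin{gathered}
\omega_i(x_\delta(0))\leq\omega_i(x)+O(\delta),\qquad \omega_i(x_\delta(1))\geq\omega_i(x)-O(\delta),\\
\omega_d(x_\delta(t))=\omega_d(x)+O(\delta),
\end{gathered}
\end{equation}
and
\begin{equation}\label{reach}
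\liminf_N\tfrac1N\log\PP\big(\|\tfrac1N\kappa(Y_N)-x_\delta(t)\|\leq O(\delta)\big)\geq-\alpha-O(\delta).
\end{equation}
\end{proposition}

\begin{proof}
Take $s=(\alpha+3)/\delta$ in \eqref{tail}. We find $K$ such that $\PP(|Y_m|>\delta n)\leq e^{-(\alpha+2)n}$ whenever $m\leq2n/K$. Let $L,\nu,\ell,C$ be given by Proposition \ref{junction} for products of $2K$ factors. By the definition of $\alpha$, there are infinitely many $n$ with
\[
\PP(\|\tfrac1n\kappa(Y_n)-x\|\leq\delta)\geq e^{-(\alpha+\delta)n}.
\]
We fix one that is large in terms of all the previous data.

\smallskip
\emph{Step 1: cutting the trajectory.} Write $Y_n=Z_1\cdots Z_K$ as a product of independent blocks of lengths $n_j\leq2n/K$. Let $E$ be the event that $\|\frac1n\kappa(Y_n)-x\|\leq\delta$ and $|Z_j|\leq\delta n$ for all $j$. Then $\PP(E)\geq e^{-(\alpha+2\delta)n}$.

Fix representatives of the cosets of $H^0$. Let $c_j$ represent the coset of $Z_1\cdots Z_j$, with $c_0$ the identity, and put $g_j=c_{j-1}Z_jc_j^{-1}\in H^0$. Thus $g_1\cdots g_K=Y_nc_K^{-1}$. On $E$, the $c_j$ and the integer parts of the vectors $y(g_j)$ and $y(g_1\cdots g_K)$ take at most $n^{O_K(1)}$ values. So they are constant on a subevent $E'$ of probability at least $e^{-(\alpha+3\delta)n}$. Fix one outcome in $E'$ and set
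\[
\begin{array}{llll}
y_j=y(g_j), & b_j=2\delta n & &(1\leq j\leq K),\\
y_j=y(g_1\cdots g_K), & b_j=2K\delta n, & n_j=n &(K<j\leq2K).
\end{array}
\]
For $1\leq j\leq 2K$ let
\[
\nu_j=\nu*\mu^{*n_j}*\nu,\qquad F_j=\{g\in H^0\mid\|y(g)-y_j\|\leq C',\ |g|\leq b_j\},
\]
where $C'=O_K(1)$ is large enough for the following to hold. On $E'$, if $h\in L\cap c_{j-1}H^0$ and $h'\in L\cap c_j^{-1}H^0$, then
\[
hZ_jh'=(hc_{j-1}^{-1})\,g_j\,(c_jh')\in F_j\qquad(j\leq K).
\]
Likewise $hY_nh'\in F_j$ for $j>K$, if $h\in L^0$ and $h'\in L\cap c_K^{-1}H^0$. By Proposition \ref{junction}.1 and the independence of the blocks,
\begin{equation}\label{mass}
\prod_{j\leq K}\nu_j(F_j)\geq e^{-(\alpha+4\delta)n},\qquad \nu_j(F_j)\geq e^{-(\alpha+4\delta)n}\quad(j>K).
\end{equation}

\smallskip
\emph{Step 2: the path.} For $t\in[0,1]$ put $t_j=t$ if $j\leq K$, and $t_j=(1-t)/K$ if $j>K$. Then $\sum t_jn_j=n$ and $\sum t_j\leq K$. Define $x_\delta(t)$ by
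\[
\omega_i(x_\delta(t))=\tfrac1n\Psi_i(t_1y_1,\dots,t_{2K}y_{2K})\qquad(1\leq i\leq d).
\]
This path is continuous and $\|x_\delta(t)\|=O(K)$. Recall that $\kappa(g_1\cdots g_K)=nx+O(\delta n)$. At $t=0$ we have
\begin{equation}\label{zero}
n\,\omega_i(x_\delta(0))=\max_{\sigma\in\Sigma_i}y_{2K,\sigma}\leq\log\|\wedge^i(g_1\cdots g_K)\|,
\end{equation}
which gives the first inequality of \eqref{ends}. The second follows from Proposition \ref{junction}.3, applied to $g_1,\dots,g_K$ followed by $K$ copies of the identity. For $i=d$ we have $A_d=\F$, and the corresponding coordinate of $y$ is the additive function $\log|\det|$. So $n\,\omega_d(x_\delta(t))=\log|\det(g_1\cdots g_K)|$ for all $t$.

\smallskip
\emph{Step 3: reproducing the path.} Fix $t$ and let $N\to\infty$, with $n$ fixed. Put
\[
m=\lfloor N/(n+\sqrt n)\rfloor,\qquad m_j=\lfloor t_jm\rfloor,\qquad \widehat\nu_j=(\nu*\nu_j)^{*m_j}.
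\]
Start from the identity and apply Proposition \ref{junction}.2 $m_j$ times, with $g$ the product formed so far and $g'\in F_j$. We see that $\widehat\nu_j$ gives mass at least $(\nu_j(F_j)/C)^{m_j}$ to the set of $G_j\in H^0$ with
\[
\|y(G_j)-m_jy_j\|\leq O_K(m),\qquad |G_j|\leq3\delta nm .
\]
For such $G_1,\dots,G_{2K}$ and large $m$, we have $\sum_j\|y(G_j)-mt_jy_j\|\leq\delta nm$, because $n$ is large in terms of $K$ and $\delta$. Now apply Proposition \ref{junction}.3 to the $G_j$ and use \eqref{mass}. The probability measure
\[
\Theta=\nu*\widehat\nu_1*\nu*\cdots*\widehat\nu_{2K}*\nu
\]
gives to the set $B=\{g\mid\|\kappa(g)-mn\,x_\delta(t)\|\leq O(\delta nm)\}$ a mass at least
\[
C^{-1}\big(C^{-K}e^{-(\alpha+4\delta)n}\big)^m\geq e^{-(\alpha+5\delta)N}.
\]

The measure $\Theta$ is a convex combination of powers $\mu^{*N'}$ with
\[
mn-2Kn\leq N'\leq mn+\ell(3Km+2K+1).
\]
For large $N$, these inequalities imply $0\leq N-N'\leq2N/\sqrt n$. For one such $N'$ we have $\mu^{*N'}(B)\geq e^{-(\alpha+5\delta)N}$. Choose $b$, depending only on $\mu$, with $\PP(|X_1|\leq b)\geq\frac12$, and require $|X_l|\leq b$ for $N'<l\leq N$. This costs a factor at most $2^{2N/\sqrt n}$ in probability and moves $\kappa$ by $O(bN/\sqrt n)$. Replacing $mn\,x_\delta(t)$ by $Nx_\delta(t)$ adds an error $O(KN/\sqrt n)$. As $n$ is large, \eqref{reach} follows.
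\end{proof}

\subsection{Proof of Theorem \ref{A}}

\begin{proof}[Existence of the LDP]
We claim that, whenever $I_{ls}(x)<\infty$, there is $x'\in\ap$ with
\begin{equation}\label{claim}
\Phi(x')=\Phi(x)\quad\text{and}\quad I_{li}(x')\leq I_{ls}(x).
\end{equation}
Extend $f$ continuously to $\R^d$ by sorting coordinates. By \eqref{reach} and exponential tightness, every $x_\delta(t)$ lies within $O(\delta)$ of a compact subset of $\ap$ that is independent of $\delta$ and $t$. Let $t_\delta$ minimize $|f(x_\delta(t))-f(x)|$. Along a sequence $\delta\to0$, the points $x_\delta(0)$, $x_\delta(1)$ and $x_\delta(t_\delta)$ converge to points $x^-$, $x^+$ and $x'$ of $\ap$.

By \eqref{ends} we have $x^-\preceq x\preceq x^+$ and $\omega_d(x')=\omega_d(x)$. Hence $f(x^-)\leq f(x)\leq f(x^+)$, and the intermediate value theorem gives $f(x_\delta(t_\delta))\to f(x)$. So $f(x')=f(x)$. Every neighbourhood of $x'$ eventually contains the ball appearing in \eqref{reach} for $t=t_\delta$, so $I_{li}(x')\leq I_{ls}(x)$. This proves \eqref{claim}.

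It follows that
\[
J(z):=\inf_{\Phi(x)=z}I_{ls}(x)=\inf_{\Phi(x)=z}I_{li}(x).
\]
The first expression shows that $J$ is proper and gives the upper bound for $\Phi(\frac1n\kappa(Y_n))$. The second gives the lower bound.
\end{proof}

\begin{proof}[The zero of the rate function]
This part is standard. We have $I_{ls}(\vec\lambda_\mu)=0$, and the first infimum defining $J$ is attained when finite. So it is enough to show that $\frac1n\log\|\wedge^iY_n\|$ deviates from $l=\omega_i(\vec\lambda_\mu)$ by more than a given $\epsilon>0$ with exponentially small probability.

For upward deviations, use submultiplicativity and Cram\'er's theorem for blocks of a large fixed length. For downward deviations, apply Lemma \ref{algebra}.1 to the algebra spanned by $\wedge^iH$, with $K$ blocks of length $n$. Letting $n$ and then $K$ tend to infinity shows that some simple quotient has top Lyapunov exponent $l$. Its simple module is an irreducible representation $\tau$ of $\Gamma$, and $\|\tau(g)\|$ is at most a constant times $\|\wedge^ig\|$. By irreducibility, $\frac1m\EE\log(\|\tau(Y_m)v\|/\|v\|)\to l$ uniformly in $v\neq0$ \cite[Theorem 4.28]{BQ}. Fix a large $m$. A second order expansion in $s$ gives, for some small $s>0$ and all $v\neq0$,
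\[
\EE\|\tau(Y_m)v\|^{-s}\leq e^{-sm(l-\epsilon/2)}\|v\|^{-s}.
\]
Iterate this and apply Markov's inequality.
\end{proof}

\begin{remark}
If all the $A_i$ are semisimple, the inequality in \eqref{zero} is an equality up to a bounded error. Then $x^-=x$ and $I_{li}=I_{ls}$. So the proof also gives an LDP for the whole of $\frac1n\kappa(Y_n)$ when $\F$ has characteristic zero and $H^0$ is reductive, as expected from Theorem \ref{sert}.
\end{remark}

\section{Limits of the LDP for Cartan projections}\label{s4}

From now on $\F=\R$, and $E_{ij}$ denotes an elementary matrix. All our counterexamples rest on one observation. If $Z_n$ satisfies a weak LDP, and a compact set $F$ is contained in an open set $O$, then
\begin{equation}\label{test}
\limsup_n\tfrac1n\log\PP(Z_n\in F)\leq\liminf_n\tfrac1n\log\PP(Z_n\in O).
\end{equation}

\subsection{Two examples in dimension two}

\begin{example}\label{exmoment}
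Fix $s>0$. Let $X_i=\mathrm{Id}+e^{T_i}E_{12}$, where $T_i$ takes the value $j!$, $j\geq1$, with probability proportional to $e^{-(s+1)j!}$. Then $\EE e^{s|X_1|}<\infty$, and $Z_n=\frac1n\log\|Y_n\|$ equals $\frac1n\max_{i\leq n}T_i+o(1)$. For large $n=j!$, the probability that $Z_n\in[\frac34,\frac54]$ is at least a constant times $e^{-(s+1)n}$. For large $n=j!/2$, the event $Z_n\in(\frac12,\frac32)$ is impossible. By \eqref{test}, there is not even a weak LDP.
\end{example}

\begin{example}\label{exconvex}
Let $X_i=\diag(e^{\xi_i},e^{\xi_i'})$, with independent Gaussian variables $\xi_i\sim N(0,1)$ and $\xi_i'\sim N(-1,4)$. The rate function of $\frac1n\log\|Y_n\|$ at $a>0$ is $\min(a^2/2,(a+1)^2/8)$. It is not convex near $a=1$.
\end{example}

\subsection{A family in dimension three}
Let $\Lambda=6^4$. For $\theta\in(0,1)$, let $S_\theta\subset\SL(3,\R)$ consist of
\[
A=\diag(\Lambda,\Lambda,\Lambda^{-2}),\quad B=\diag(\Lambda^{-1},1,\Lambda),\quad T=\mathrm{Id}+\theta E_{13}+E_{23},\quad T'=\mathrm{Id}-E_{13}.
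\]
Write $u(g)=\log_\Lambda\|g\|$ and $v(g)=\log_\Lambda\|g^{-1}\|$.

\begin{lemma}\label{dichotomy}
1. If $\theta$ is rational, then for infinitely many $n$ there is $g\in S_\theta^n$ with $u(g)=n+o(n)$ and $v(g)=n/2+o(n)$.\\[3pt]
2. For Lebesgue almost every $\theta$, for all large $n$ and all $g\in S_\theta^n$, we have $u(g)\leq n+\log_\Lambda(3n)$ and $v(g)\geq u(g)-5n/12$.
\end{lemma}

\begin{proof}
A word $g$ of length $n$ with $i$ letters $A$ and $j$ letters $B$ satisfies
\[
g=\begin{pmatrix}\Lambda^{i-j}&0&p\\0&\Lambda^i&q\\0&0&\Lambda^{j-2i}\end{pmatrix},\qquad
g^{-1}=\begin{pmatrix}\Lambda^{j-i}&0&-p\Lambda^i\\0&\Lambda^{-i}&-q\Lambda^{i-j}\\0&0&\Lambda^{2i-j}\end{pmatrix}.
\]
Consider a position with $i'$ letters $A$ and $j'$ letters $B$ to its left, and put
\[
r=i'+(j-j')-2(i-i')\leq n-j'.
\]
A letter $T$ in this position contributes $\Lambda^r$ to $q$ and $\theta\Lambda^{r-j'}$ to $p$. A letter $T'$ contributes $-\Lambda^{r-j'}$ to $p$. So all entries of $g$ are at most $n\Lambda^n$ in absolute value, which gives the bound on $u$.

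1. If $\theta=a/b$ with $a,b$ positive integers, then $T^bT'^a=\mathrm{Id}+bE_{23}$. The word $A^mT^bT'^aB^{3m}$ has length $4m+a+b$, with $p=0$ and $q=b\Lambda^{4m}$. For it, $u-4m$ and $v-2m$ are bounded as $m\to\infty$.

2. We have $p=\theta Z-Z'$, where $Z$ is the sum of $\Lambda^{r-j'}$ over the letters $T$, and $Z,Z'$ do not depend on $\theta$. For a given word, the set of $\theta$ with $|p|<5^{-n}Z$ has measure at most $2\cdot5^{-n}$. There are $4^n$ words. By the Borel--Cantelli lemma, for almost every $\theta$ we have $|p|\geq5^{-n}Z$ for all sufficiently long words.

Let $z$ be the largest absolute value of an entry of such a word $g$. We claim that
\[
\|g^{-1}\|\geq z^2/(n^25^n\Lambda^n).
\]
If $z=\Lambda^i$, use the entry $\Lambda^{2i-j}$ of $g^{-1}$. If $z=\Lambda^{j-2i}$ or $z=|p|$, then $\|g^{-1}\|\geq z$, and $z\leq n\Lambda^n$. If $z=q$, then $z\leq n\Lambda^r$ for some letter $T$, and $\|g^{-1}\|\geq|p|\geq5^{-n}\Lambda^{r-j'}\geq5^{-n}\Lambda^{2r-n}$. This proves the claim.

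Since $\|g\|\leq3z$, we get $\|g^{-1}\|\geq\|g\|^2(6\Lambda)^{-n}$ for large $n$. That is, $v\geq2u-5n/4$. Also $v\geq u/2$, since $\det g=1$. Average these two inequalities with weights $\frac13$ and $\frac23$.
\end{proof}

\begin{proposition}\label{oscillation}
Let $0<b\leq1$. There is $\theta$ such that $M_n(\theta)=\frac1n\max_{g\in S_\theta^n}(u(g)-bv(g))$ satisfies
\[
\liminf_nM_n(\theta)\leq1-\tfrac{7b}{12}<1-\tfrac b2\leq\limsup_nM_n(\theta).
\]
\end{proposition}

\begin{proof}
Each $M_n$ is continuous, so each of the two outer inequalities defines a $G_\delta$ set of parameters. The right one holds for rational $\theta$, by Lemma \ref{dichotomy}.1. The left one holds almost everywhere, since Lemma \ref{dichotomy}.2 gives $u-bv\leq(1-b)u+5bn/12$ and $u\leq n+o(n)$. By Baire's theorem these two dense $G_\delta$ sets meet.
\end{proof}

\subsection{Proof of Theorem \ref{B}}

\begin{proof}
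If $(c_i)$ is monotone, then $\chi$ or $-\chi$ is Schur-convex, and Theorem \ref{A} applies.

Otherwise there are $r<s$ such that $c_{r+1}=\dots=c_s$, while $c_r-c_{r+1}$ and $c_s-c_{s+1}$ are non-zero and of opposite signs. Let $S'$ be $S_\theta$ or $S_\theta^{-1}$, and take $Q>\max_{g\in S'}e^{|g|}$. Let $S$ consist of the matrices
\[
\widehat g=a\,\diag(Q\,\mathrm{Id}_{r-1},\ g,\ \mathrm{Id}_{s-r-1},\ Q^{-1}\mathrm{Id}_{d-s-1}),\qquad g\in S',
\]
where the scalar $a>0$ makes the determinant $1$. For $g=g_1\cdots g_n$ we have $\kappa(g)=(u,v-u,-v)\log\Lambda$, with $u,v\geq0$ evaluated at $g$. Therefore
\[
\chi(\kappa(\widehat g_1\cdots\widehat g_n))=c\,n+\big((c_r-c_{r+1})u+(c_s-c_{s+1})v\big)\log\Lambda
\]
for a constant $c$. Inversion exchanges $u$ and $v$. So, for one of the two choices of $S'$, the variable $\frac1n\chi(\kappa(Y_n))$ is a fixed non-constant affine function of $W_n=\frac1n(u(w)-bv(w))$, where $w$ is a random word of length $n$ in $S_\theta$ and $b\in(0,1]$ depends only on $\chi$.

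Take $\theta$ from Proposition \ref{oscillation}. As $M_n(\theta)$ does not converge, neither does $\frac1n\chi(\kappa(S^n))$. Choose $1-\frac{7b}{12}<a_0<a_1<1-\frac b2$. For infinitely many $n$ we have $\PP(W_n\geq a_1)\geq(\min_{g\in S}\mu(g))^n$. For infinitely many others, $\PP(W_n>a_0)=0$. The $W_n$ are uniformly bounded, so \eqref{test} fails.
\end{proof}

\section{Failure of the LDP for Jordan projections}\label{s5}

\subsection{The measure}
Fix $d\geq3$ and $k=10^{10}$. Let $\epsilon>0$ be small in terms of $d$, put $\eta=\epsilon/k$, and let $\Lambda\geq3k/\epsilon^2$ be a large number, chosen last. Constants in $O(\cdot)$ depend only on $d$. Let $\theta_j=1$ if $j$ is a factorial and $\theta_j=0$ otherwise, and put
\[
\theta=\eta\sum_{j\geq1}\theta_j\Lambda^{1-j},\qquad\theta'=0 .
\]
Let $Q$ be the rotation of $\langle e_4,\dots,e_d\rangle$ given by $e_j\mapsto e_{j+1}$ for $j<d$ and $e_d\mapsto(-1)^de_4$. For $a\in\{0,\dots,k-1\}$ define
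\[
U_a=\begin{pmatrix}\Lambda&0&\Lambda\eta a\\0&\Lambda^{-1}&-\eta a\\0&0&1\end{pmatrix}\oplus Q,\qquad
M=\left(\begin{pmatrix}\theta&1&-1\\1&\theta'&-1\\1&1&0\end{pmatrix}\oplus\mathrm{Id}\right)+\epsilon(E_{34}+E_{43}),
\]
and $V_a=MU_a^{\mathsf T}M^{-1}$. When $d=3$, omit everything involving $e_4,\dots,e_d$. We have $M^{-1}=W+O(\epsilon)$, where
\[
W=-\frac12\begin{pmatrix}1&-1&-1\\-1&1&-1\\1&1&-1\end{pmatrix}\oplus\mathrm{Id}.
\]
Let $\mu$ give mass $k^{-2}$ to the identity, and mass $(1-k^{-2})/2k$ to each letter $U_a$ and $V_a$. We call $a$ the \emph{label} of the letter.

\begin{lemma}\label{dense}
The support of $\mu$ generates a Zariski dense semigroup in $\SL(d,\R)$.
\end{lemma}

\begin{proof}
Let $H$ be the Zariski closure and $\mathfrak h$ its Lie algebra. Since $Q$ has finite order, the powers of $U_0$ show that $h=E_{11}-E_{22}\in\mathfrak h$. From $U_1U_0^{-1}$ we get $\Lambda E_{13}-E_{23}\in\mathfrak h$, and bracketing with $h$ gives $E_{13},E_{23}\in\mathfrak h$. In the same way, $MhM^{-1}$ and $X=ME_{31}M^{-1}$ lie in $\mathfrak h$.

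As $M_{33}=0$, we have $[X,E_{13}]=(M^{-1})_{11}(Me_3)e_3^{\mathsf T}$. Here $(M^{-1})_{11}\neq0$ and $Me_3=-e_1-e_2+\epsilon e_4$. So $E_{43}\in\mathfrak h$ if $d\geq4$, and conjugation by $U_0$ gives $E_{j3}\in\mathfrak h$ for all $j\neq3$. Consequently, for every row vector $\varphi\in e_3^{\mathsf T}H$, the algebra $\mathfrak h$ contains all matrices $\xi\varphi$ with $\xi\in\ker\varphi$. If these $\varphi$ include a basis, then $\mathfrak h$ contains all off-diagonal elementary matrices of that basis, and we are done.

Let $\mathcal S$ be the span of $e_3^{\mathsf T}H$. It is stable under right multiplication by $H$ and $\mathfrak h$. It contains $e_3^{\mathsf T}MhM^{-1}=(-1,1,0,\dots,0)+O(\epsilon)$. Multiplying by $h$ and $h^2$ shows that $e_1^{\mathsf T},e_2^{\mathsf T}\in\mathcal S$, which suffices for $d=3$. For $d\geq4$, it also contains $\psi=-e_1^{\mathsf T}X=e_1^{\mathsf T}M^{-1}$. The equation $\psi M=e_1^{\mathsf T}$ gives $\psi_j=0$ for $j>4$ and $\psi_4=-\epsilon\psi_3$, where $\psi_3=\frac12+O(\epsilon)\neq0$. Thus $e_4^{\mathsf T}\in\mathcal S$, and multiplication by $U_0$ gives the remaining basis vectors.
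\end{proof}

\subsection{Eigenvalues of words}
Let $w$ be a word in the letters $U_a,V_a$, read cyclically. If both types of letter occur, $w$ splits into maximal blocks, alternately of type $U$ and of type $V$. Consider two consecutive blocks, of lengths $p$ and $q$. Let $a_1,\dots,a_p$ be the labels of the first, read from right to left, and $b_1,\dots,b_q$ those of the second, read from left to right. The \emph{depth} of their junction is the largest $\ell\leq\min(p,q)$ such that, for all $j\leq\ell$,
\begin{equation}\label{match}
b_j=a_j+\theta_j\quad\text{(junction $UV$)},\qquad\qquad b_j=a_j\quad\text{(junction $VU$)}.
\end{equation}
Let $\Delta^+(w)$ and $\Delta^-(w)$ be the sums of the depths of the junctions $UV$ and $VU$ respectively. Both are $0$ if only one type of letter occurs. Put $\Delta=\Delta^++\Delta^-$.

\begin{proposition}\label{spectral}
There is $C$, independent of $\Lambda$, such that for every word $w$ of length $n$,
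\[
\big|\log\rho(w^{\pm1})-(n-\Delta^\pm(w))\log\Lambda\big|\leq Cn .
\]
\end{proposition}

\begin{proof}
We prove the estimate for $\rho(w)$ when $Q$ is any orthogonal matrix and $\theta,\theta'$ are given by any two sequences of digits in $\{0,1\}$. This implies the estimate for $\rho(w^{-1})$. Indeed, let $P$ exchange $e_1$ and $e_2$. Then $PU_a^{-1}P$ is $U_a$ with $Q$ inverted, and $PMP$ is $M$ with $\theta$ and $\theta'$ exchanged. So $Pw^{-1}P$ is the reversed word for these new parameters, and its junctions $UV$ are the junctions $VU$ of $w$.

If only one type of letter occurs, then $\rho(w)=\Lambda^n$. Otherwise $w$ is conjugate to a product of matrices $M^{-1}N$, one for each junction $UV$, where
\[
N=(U_{a_p}\cdots U_{a_1})\,M\,(U_{b_q}\cdots U_{b_1})^{\mathsf T}.
\]
The first three rows of $U_{a_p}\cdots U_{a_1}$ are
\[
\Lambda^p(e_1+ze_3)^{\mathsf T},\qquad(\Lambda^{-p}e_2+O(\epsilon)e_3)^{\mathsf T},\qquad e_3^{\mathsf T},
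\]
with $z=\eta\sum_ja_j\Lambda^{1-j}=O(\epsilon)$. The other rows are unit vectors supported on $e_4,\dots,e_d$. The same holds for the labels $b_j$, with $q$ and $z'$ in place of $p$ and $z$. Multiplying out, and writing $m=\max(p,q)$, we find
\[
N=N_{11}E_{11}-\Lambda^pE_{13}+\Lambda^qE_{31}+O(\epsilon\Lambda^m),
\]
\[
N_{11}=\Lambda^{p+q}(\theta+z-z')=\Lambda^{p+q}\,\eta\sum_{j\geq1}(\theta_j+a_j-b_j)\Lambda^{1-j}.
\]
Here $a_j=0$ for $j>p$ and $b_j=0$ for $j>q$. The coefficients of the series are integers of absolute value at most $k$.

Let $\ell$ be the depth of the junction. If $\ell<\min(p,q)$, the first non-zero coefficient has index $\ell+1$. Then
\[
\tfrac\eta2\Lambda^{p+q-\ell}\leq|N_{11}|\leq2\epsilon\Lambda^{p+q-\ell},
\]
and $|N_{11}|\geq\Lambda^m/\epsilon$ because $p+q-\ell\geq m+1$. If $\ell=\min(p,q)$, then $p+q-\ell=m$ and $|N_{11}|\leq2\epsilon\Lambda^m$. In both cases $N=s(N_0+O(\epsilon))$ for a scalar $s$ with $\frac\eta2\leq|s|\Lambda^{-(p+q-\ell)}\leq1$, where
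\[
N_0=E_{11}\qquad\text{or}\qquad N_0=x'E_{31}-xE_{13},\quad x,x'\geq0,\ \max(x,x')=1 .
\]

It remains to see that no further cancellation occurs. Let $\mathcal C$ be the set of $v\in\R^d$ with $v_1=1$, $|v_3-1|\leq\frac12$, and $|v_j|\leq2$ for all other $j$. For $v\in\mathcal C$ we have $N_0v=\xi_1e_1+\xi_3e_3$, with $\xi_1\xi_3\leq0$ and $\frac12\leq|\xi_1-\xi_3|\leq\frac52$. Moreover
\[
WN_0v=-\tfrac12(\xi_1-\xi_3,\ -\xi_1-\xi_3,\ \xi_1-\xi_3,\ 0,\dots,0)^{\mathsf T},
\]
and $|\xi_1+\xi_3|\leq|\xi_1-\xi_3|$. So, for small $\epsilon$, the matrix $s^{-1}M^{-1}N$ sends each $v\in\mathcal C$ to $cv'$ with $v'\in\mathcal C$ and $|c|\geq\frac15$. Its norm is $O(1)$. A product of $r$ such matrices has spectral radius at least $5^{-r}$, as one sees by applying its powers to a vector of $\mathcal C$, and at most $O(1)^r$. Since $r\leq n$ and the numbers $p+q-\ell$ add up to $n-\Delta^+(w)$, the estimate follows.
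\end{proof}

We now fix $\Lambda$ with $\log\Lambda\geq200C$. Since $\Delta^+(w)\leq n/2$, the spectral radius of a word tends to infinity with its length. Hence the semigroup generated by the support of $\mu$ is discrete. Furthermore, for a word of length $n$,
\begin{equation}\label{gap}
\Big|\frac{\lambda_1(w)-\lambda_d(w)}{\log\Lambda}-(2n-\Delta(w))\Big|\leq\frac n{100}.
\end{equation}

\subsection{Proof of Theorem \ref{C}}

\begin{proof}
Put
\[
Z_n=\frac{\lambda_1(Y_n)-\lambda_d(Y_n)}{n\log\Lambda}=\frac{\log\rho(\operatorname{Ad}Y_n)}{n\log\Lambda}\geq0 .
\]
We show that \eqref{test} fails for $F=[0,1.02]$ and $O=(-1,1.04)$. As the vectors $\frac1n\lambda(Y_n)$ are uniformly bounded, this rules out an LDP for them as well.

\smallskip
\emph{Times at which $F$ is likely.} Let $p=(m+1)!-1$ and $n=2p$. Consider the words
\[
U_{a_p}\cdots U_{a_1}V_{b_1}\cdots V_{b_p},\qquad a_j\in\{0,\dots,k-2\},\quad b_j=a_j+\theta_j .
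\]
They have $\Delta^+=p$ and $\Delta^-=p-m!$, so $2n-\Delta=n+m!$. By \eqref{gap}, they realize $Z_n\in F$ when $m$ is large. Hence, for these $n$,
\begin{equation}\label{good}
\PP(Z_n\in F)\geq(k-1)^p\Big(\frac{1-k^{-2}}{2k}\Big)^{2p}\geq(3\sqrt k)^{-n}.
\end{equation}

\smallskip
\emph{Times at which $O$ is unlikely.} Let $n=4\cdot m!$. Deleting the identity letters from $X_n\cdots X_1$ leaves a word $w$ of some length $n'$. At each junction, and for each $j$ up to its depth, draw an arrow from the letter labelled $a_j$ to the letter labelled $b_j$. There are $\Delta=\Delta(w)$ arrows, and each letter has at most one incoming and one outgoing arrow. The graph is thus a disjoint union of $n'-\Delta$ paths and some number $c$ of cycles.

We claim that $c\leq n/4$. Each arrow leads from a block to the next one. So if there are at least four blocks, every cycle has at least four vertices, and the claim holds. Suppose that there are two blocks, $U_{a_p}\cdots U_{a_1}$ and $V_{b_1}\cdots V_{b_q}$. Two successive arrows lead from the letter labelled $a_j$ to the one labelled $a_{j+p-q}$. So there is no cycle unless $p=q$. In that case the cycles are pairs $\{a_j,b_j\}$, with $j$ running over an interval contained in $[1,p]\subset[1,2\cdot m!]$. For these $j$ both equations in \eqref{match} hold, so $\theta_j=0$. The interval therefore avoids $m!$, and it has at most $m!=n/4$ elements. This proves the claim.

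Record for each of the $n$ positions whether it holds the identity, a letter $U$ or a letter $V$, and in the last two cases whether an arrow starts there. There are at most $5^n$ such records, and the record determines the graph. By \eqref{match}, one label in each component determines the others. So a given record has probability at most
\[
k^{\,n'-\Delta+c}\cdot k^{-n'}\cdot k^{-2(n-n')}\leq k^{\,n/4-\Delta-2(n-n')}.
\]
If $Z_n\in O$, then \eqref{gap} gives $2n'-\Delta\leq1.05\,n$, that is, $\Delta+2(n-n')\geq0.95\,n$. Hence, for these $n$,
\begin{equation}\label{bad}
\PP(Z_n\in O)\leq(5k^{-0.7})^n.
\end{equation}

Since $k^{0.2}=100>15$, we have $5k^{-0.7}<(3\sqrt k)^{-1}$. So \eqref{good} and \eqref{bad} contradict \eqref{test}.
\end{proof}

\begin{remark}
Asking that the generated \emph{group} be discrete does not restore the conjecture. Pair the $2k$ letters with free generators of a Schottky subgroup of $\SL(2,\R)$. The resulting subgroup of $\SL(d,\R)\times\SL(2,\R)$ is discrete, and it is Zariski dense by Goursat's lemma. The variables $Z_n$ are unchanged.
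\end{remark}

\begin{thebibliography}{99}

\bibitem{AMS} H. Abels, G. A. Margulis, G. A. Soifer, \emph{Semigroups containing proximal linear maps}, Israel J. Math. 91 (1995).

\bibitem{BM} P. G. Barrientos, D. Malicet, \emph{Limit theorems for random matrix products with a simple top Lyapunov exponent}, arXiv:2610.12678.

\bibitem{BQ} Y. Benoist, J.-F. Quint, \emph{Random walks on reductive groups}, Springer, 2016.

\bibitem{BoM} J. Bochi, I. D. Morris, \emph{Equilibrium states of generalised singular value potentials and applications to affine iterated function systems}, Geom. Funct. Anal. 28 (2018).

\bibitem{BMSS} A. Boulanger, P. Mathieu, C. Sert, A. Sisto, \emph{Large deviations for random walks on Gromov-hyperbolic spaces}, arXiv:2008.02709.

\bibitem{BS} E. Breuillard, C. Sert, \emph{The joint spectrum}, J. London Math. Soc. 103 (2021).

\bibitem{C} E. Corso, \emph{Large deviations for random walks generated by countable groups: a unified approach}, arXiv:2610.39033.

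\bibitem{DZ} A. Dembo, O. Zeitouni, \emph{Large deviations techniques and applications}, 2nd ed., Springer, 1998.

\bibitem{DS} Z. Dietz, S. Sethuraman, \emph{Large deviations for a class of nonhomogeneous Markov chains}, Ann. Appl. Probab. 15 (2005).

\bibitem{FK} H. Furstenberg, H. Kesten, \emph{Products of random matrices}, Ann. Math. Statist. 31 (1960).

\bibitem{LP} \'E. Le Page, \emph{Th\'eor\`emes limites pour les produits de matrices al\'eatoires}, Lecture Notes in Math. 928, Springer, 1982.

\bibitem{MS} I. D. Morris, C. Sert, \emph{Projections of self-affine fractals}, arXiv:2502.04001.

\bibitem{Q} J.-F. Quint, \emph{Divergence exponentielle des sous-groupes discrets en rang sup\'erieur}, Comment. Math. Helv. 77 (2002).

\bibitem{S} C. Sert, \emph{Large deviation principle for random matrix products}, Ann. Probab. 47 (2019), 1335--1377. Numbering follows arXiv:1704.00615.

\bibitem{XGL} H. Xiao, I. Grama, Q. Liu, \emph{Precise large deviation asymptotics for products of random matrices}, Stochastic Process. Appl. 130 (2020).

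\end{thebibliography}

\end{document}
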